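\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\def\RP{\mathbb{R}P}
\def\CP{\mathbb{C}P}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\d{\partial}
\def\gr{\operatorname{gr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Planarizations in all dimensions]{Planarizations in all dimensions
and the sharp bound for their degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study continuous maps between projective spaces that take pieces of
$p$-planes into $r$-planes. On a smaller open set, every such map is a section
of a rational family of linear subspaces with the same property. We find the
exact upper bound for the degree of this family. It is given by the
Kruskal--Katona function and does not depend on the dimensions of the two spaces.
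\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem}
By a theorem of M\"obius, continuous bijections of $\RP^2$ that preserve
collinearity are projective. Timorin \cite{T} proposed to extend this theorem to
{\em planarizations}: maps from an open subset of $\RP^2$ to $\RP^n$ that send
line intervals into hyperplanes. He asked for a description of them for all $n$
and proved the following for $n=3$. {\em On a smaller open set, a sufficiently
smooth planarization is trivial, co-trivial, or rational of degree at most three.}
Here {\em trivial} means that the image lies in a hyperplane, and {\em co-trivial}
means that the hyperplanes containing the images of lines can be chosen through
one point.

We will let all dimensions vary and assume only continuity. Fix integers
$1\le p<m$ and $0\le r<n$, and an open set $U\subset\RP^m$. Call $F:U\to\RP^n$ a
{\em $(p,r)$-planarization} if, for all $P$ in a nonempty open set of $p$-planes,
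$U\cap P$ is nonempty and $F(U\cap P)$ lies in an $r$-plane. The planarizations of
\cite{T} correspond to $m=2$, $p=1$, $r=n-1$.

Let us review what is known. For arbitrary $n$, Timorin showed that the dual of a
smooth nondegenerate planarization is rational of degree at most $n(n-1)/2$
\cite[Theorem 2.3]{T}. He treated degenerate maps only for $n=3$. Petrushchenko and
Timorin \cite{PT} went on to study cubic planarizations in
$\RP^3$.\footnote{The main theorem of \cite{PT}, which we do not use, lists trivial,
co-trivial, quadratic and dual quadratic maps. The Togliatti map
$[x_0^3:x_1^3:x_2^3:x_0x_1x_2]$ has to be added to this list. The image of a generic
line $\sum a_ix_i=0$ spans the plane $[a_0^3:a_1^3:a_2^3:-3a_0a_1a_2]$, so that both
the map and its dual are cubic.}
Holomorphic maps taking $p$-planes into $r$-planes appear in CR geometry. Gao and Ng
\cite{GN} bound the dimensions spanned by the images of larger planes, using Green's
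restriction theorem \cite{Gr}; see also \cite{GLV}. Rational proper maps between
balls form a special class of maps taking hyperplanes into hyperplanes. Estimates
for their degrees can be found in \cite{Fo,Me,DL} and in the recent preprint \cite{DE}.

\subsection{Examples of planarizations}
We begin with examples showing what a general theorem has to include and to exclude.

{\em A planarization in $\RP^4$.}
For any function $\phi(u,v)$, the map
$$
F(u,v)=[1:u:v+\phi:u\phi:v\phi]
$$
sends the line $1+\alpha u+\beta v=0$ into the hyperplane
$[1:\alpha:\beta:\alpha\beta:\beta^2]$. If $\phi=e^u$, then the image of a generic
line spans this hyperplane. These hyperplanes have no common point, so $F$ is not
trivial, not co-trivial and not rational. Thus Timorin's three alternatives do not
suffice for $n=4$.

{\em Sections of rational families.}
A {\em rational family of $k$-planes} is a rational map $\Lambda$ from $\RP^m$ to the
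Grassmannian of $k$-planes in $\RP^n$. Its {\em degree} is the degree of its Pl\"ucker
coordinates, written as homogeneous polynomials with no common factor. For $k=0$,
these are a rational map to $\RP^n$ and its usual degree. We call $\Lambda$ a
{\em $(p,r)$-family} if, for a generic $p$-plane $P$, all $\Lambda(x)$ with $x\in P$
lie in one $r$-plane. It is {\em maximal} if it is not contained in a $(p,r)$-family
of planes of larger dimension.

A {\em section} of $\Lambda$ is a map $F$ with $F(x)\in\Lambda(x)$, defined on an open
set where $\Lambda$ is regular. Every section of a $(p,r)$-family is a
$(p,r)$-planarization. Sections depend on $k$ arbitrary functions; in the previous
example, $k=1$.

{\em Discontinuous planarizations.}
Let $\delta$ be a nonzero derivation of the field $\R$. The map
$F(u,v)=[1:u:\delta u:\delta v]$ is a planarization, because
$\delta v=a\,\delta u+u\,\delta a+\delta b$ on the line $v=au+b$. The graph of $\delta$
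is dense in $\R^2$. Hence a rational family containing $F$ over an open set contains
the family of planes $y_1=uy_0$, and is not a $(1,2)$-family. So the continuity
assumption below cannot simply be dropped.

\subsection{Main results}
Every integer $s\ge1$ has a unique expansion
\begin{equation}
\label{e:cascade}
s=\binom{c_p}{p}+\binom{c_{p-1}}{p-1}+\dots+\binom{c_h}{h},\qquad
c_p>\dots>c_h\ge h\ge 1.
\end{equation}
The {\em Kruskal--Katona functions} are
$$
D_p(s)=\sum_{i=h}^p\binom{c_i}{i+1},\qquad
\d_p(s)=\sum_{i=h}^p\binom{c_i}{i-1},\qquad D_p(0)=\d_p(0)=0.
$$
For example, $D_1(s)=s(s-1)/2$, and $D_2(s)$ is the largest number of triangles in a
graph with $s$ edges.

\begin{thm}
\label{t:main}
Let $F:U\to\RP^n$ be a continuous $(p,r)$-planarization. Then, on some nonempty open
subset of $U$, the map $F$ is a section of a maximal $(p,r)$-family. Every maximal
$(p,r)$-family $\Lambda$ of $k$-planes satisfies
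$$
\deg\Lambda\le D_p(r+1-k).
$$
\end{thm}

The bound is exact for all $m$, $n$, $p$, $r$, and no maximal family can be left out
of this description:

\begin{thm}
\label{t:sharp}
Let $1\le p<m$ and $0\le k\le r<n$.
\begin{enumerate}
\item If $d\ge1$ and $\d_{p+1}(d)=r+1-k$, then there is a maximal $(p,r)$-family of
$k$-planes of degree $d$.
\item The largest degree of a maximal $(p,r)$-family of planes of dimension at least
$k$ equals $D_p(r+1-k)$.
\item Every maximal $(p,r)$-family has a real analytic section that is not a section
of any other $(p,r)$-family on any nonempty open set.
\end{enumerate}
\end{thm}

Both theorems hold for holomorphic maps of complex projective spaces as well, with the
same proofs (the smoothing step is then unnecessary). For the original problem of
\cite{T}, they give the following.

\begin{thm}
\label{t:lines}
Let $n\ge3$ and $U\subset\RP^2$, and let $F:U\to\RP^n$ be a continuous planarization.
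On some nonempty open subset of $U$, the map $F$ is
\begin{enumerate}
\item trivial, or
\item co-trivial, or
\item a section of a $(1,n-1)$-family of $k$-planes of degree at most
$\binom{n-k}2$, where $1\le k\le n-3$, or
\item rational of degree at most $\binom n2$.
\end{enumerate}
For every $n\ge 3$, there is a rational planarization of degree exactly $\binom n2$
that falls under none of $(1)$--$(3)$ on any nonempty open set.
\end{thm}

For $n=3$, case (3) is absent, and we recover Timorin's theorem without its
smoothness assumption. Theorem \ref{t:main} reduces the description of
$(p,r)$-planarizations to an algebraic problem with finitely many parameters. We do
not give normal forms for the maximal families.

\paragraph{\em Organization of the paper.}
Section 2 proves the first assertion of Theorem \ref{t:main}, and Section 3 proves the
degree bound. Theorem \ref{t:sharp} is proved in Section 4. Section 5 contains the
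proof of Theorem \ref{t:lines} and two further applications.

\section{Rationality}

Put $V=\R^{n+1}$ and $q=m-p$. From now on, planes in $\RP^n$ are identified with vector
subspaces of $V$, and $\dim$ denotes the dimension of a vector space. We use affine
coordinates $x=(u,v)\in\R^p\times\R^q$ in $\RP^m$. The planes
$$
P_{a,b}=\{v=au+b\},\qquad au=u_1a_1+\dots+u_pa_p,\qquad a_i,b\in\R^q,
$$
form an affine chart in the space of $p$-planes.

Let $F$ be a continuous $(p,r)$-planarization. Choose the coordinates so that one of
the planes from the definition has the form $P_{a,b}$ and meets $U\cap\R^m$. A
{\em pair} $(A,B)$ consists of continuous families of subspaces $A(x)\subset V$,
$x\in X$, and $B(P)\subset V$, $P\in Y$, each of constant dimension, such that:
\begin{itemize}
\item $X\subset U\cap\R^m$ is open, $Y$ is an open set of planes $P_{a,b}$, and some
plane from $Y$ meets $X$;
\item $F(x)\subset A(x)$ on $X$, and $\dim B\le r+1$;
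\item $A(x)\subset B(P)$ whenever $P\in Y$ and $x\in X\cap P$.
\end{itemize}
To {\em shrink} a pair is to replace $X$ and $Y$ with smaller open sets satisfying the
first condition. For planes $P\in Y$ meeting $X$, and for points $x\in X$ lying on
planes from $Y$, set
$$
A^+(P)=\sum_{x\in X\cap P}A(x),\qquad B^-(x)=\bigcap_{P\in Y,\ P\ni x}B(P).
$$

The planes at which $\dim A^+$ is largest form an open set, and $A^+$ is continuous
there. Indeed, $A^+(P_{a,b})$ has a basis of the form $\alpha_i(u^i,au^i+b)$, where
$\alpha_i$ are continuous local sections of $A$, and these vectors stay independent
when $(a,b)$ is perturbed. Passing to annihilators, we see likewise that the points at
which $\dim B^-$ is smallest form an open set, on which $B^-$ is continuous.

The first observation, applied to $A=F$, shows that pairs exist. Fix a pair with the
least possible value of $\dim B-\dim A$. On the open sets just described, $(A,A^+)$ and
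$(B^-,B)$ are also pairs. Therefore:
\begin{itemize}
\item[$(*)$] after any shrinking, $B(P)=A^+(P)$ for some $P$, and $A(x)=B^-(x)$ for
some $x$.
\end{itemize}

We first make $A$ smooth. This uses the well-known smoothing property of the Radon
transform and its adjoint,
$$
Rf(a,b)=\int f(u,au+b)\,du,\qquad R^*g(u,v)=\int g(a,v-au)\,da.
$$
For $\sigma\ge0$, let $\Hc^\sigma$ be the class of continuous functions that belong
locally to the Sobolev space $H^\sigma$. It is closed under products and under
composition with smooth functions, hence under division by nonvanishing functions
\cite[Section 2.8]{BCD}. It thus makes sense to speak of maps of class $\Hc^\sigma$ to a
Grassmannian; they are the families having local frames of this class.

\begin{lem}
\label{l:radon}
The operators $R$ and $R^*$ take compactly supported functions of class $\Hc^\sigma$ to
functions of class $\Hc^{\sigma+p/2}$.
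\end{lem}

\begin{proof}
Continuity is clear. Let $\tilde f(u,\eta)$ be the Fourier transform of $f$ in $v$. The
Fourier transform of $Rf$ in $b$ is $T_\eta\tilde f(\cdot,\eta)$, where
$$
T_\eta\psi(a)=\int e^{i\sum_j u_j(\eta\cdot a_j)}\psi(u)\,du.
$$
Let $\chi(a)$ be a smooth cutoff function, and let $\psi$ be supported in a fixed ball.
Then, for $\theta\ge0$,
$$
\|\chi T_\eta\psi\|_{H^\theta}\le C(1+|\eta|)^{\theta-p/2}\|\psi\|_{L^2}.
$$
For $\theta=0$, this is obvious if $|\eta|\le1$, and follows from Plancherel's theorem
in the $p$ variables $\eta\cdot a_j$ otherwise. Each derivative in $a$ costs a factor
$1+|\eta|$, which gives all integer $\theta$. H\"older's inequality gives the rest.
Taking $\theta=\sigma+p/2$, we obtain
$$
\|\chi Rf\|^2_{H^\theta}\le
C\int\Bigl(\|\chi T_\eta\tilde f\|^2_{H^\theta}
+(1+|\eta|)^{2\theta}\|\chi T_\eta\tilde f\|^2_{L^2}\Bigr)d\eta
\le C'\|f\|^2_{H^\sigma}.
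$$
For $R^*$, the operator $T_\eta$ is replaced with its adjoint. The adjoint obeys the same
$L^2$ estimate on bounded sets, and the remaining steps are unchanged.
\end{proof}

\begin{prop}
\label{p:smooth}
After shrinking, $A$ is of class $C^{n+1}$.
\end{prop}

\begin{proof}
Suppose that $A$ is of class $\Hc^\sigma$, as it is for $\sigma=0$. By $(*)$, there is a
plane $P_0\in Y$ such that $B(P_0)$ has a basis of vectors $\xi_i\in A(x_i)$, where
$x_i\in X\cap P_0$. Extend $\xi_i$ to a local section of $A$ of class $\Hc^\sigma$.
Multiply it by a nonnegative smooth function supported near $x_i$ with integral $1$ over
$P_0$, and call the result $f_i$. Then $Rf_i(P)\in B(P)$ for all $P\in Y$. If the supports
are small, then $Rf_i(P_0)$ is close to $\xi_i$, so the $Rf_i$ form a frame of $B$ near
$P_0$. By Lemma \ref{l:radon}, $B$ is of class $\Hc^{\sigma+p/2}$ after shrinking.

Now apply the same argument to the annihilator of $B$, using $R^*$ and the second half
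of $(*)$. It shows that $A$ is of class $\Hc^{\sigma+p}$ after another shrinking. After
finitely many such steps, the Sobolev embedding theorem gives the result.
\end{proof}

\begin{prop}
\label{p:rational}
On some nonempty open set, $A$ coincides with a $(p,r)$-family.
\end{prop}

\begin{proof}
Shrink the pair so that $A$ has a frame $\alpha_i$ of class $C^{n+1}$. For
$0\le j\le n+1$, let $O_j(u,a,b)$ be the span of all derivatives in $u$, of order at most
$j$, of the vectors $\alpha_i(u,au+b)$. The dimensions of these spaces are lower
semicontinuous. After shrinking, we may therefore assume that they are all constant,
that $X$ is a ball, and that every plane from $Y$ meets $X$.

Since $\dim O_0\ge1$, we have $O_j=O_{j+1}$ for some $j\le n$. Then $O_j$ is invariant
under differentiation in $u$, so it does not depend on $u$ and equals $A^+(P_{a,b})$. Its
dimension is constant, hence $O_j=B$ throughout $Y$ by $(*)$. If the point $(u,au+b)$ is
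fixed, then the vectors spanning $O_j$ are polynomials in $a$. Thus $B$ is rational on
the set of planes from $Y$ through any fixed point of $X$.

By $(*)$, there are a point $x_0\in X$ and planes $P_1,\dots,P_N\in Y$ through $x_0$ with
$A(x_0)=\bigcap B(P_i)$. Choose $y_i\in X\cap P_i$ whose coordinate $u_1$ differs from
that of $x_0$. For $x$ near $x_0$, let $P_i(x)$ be the plane through $y_i$ and $x$ with
the same $a_2,\dots,a_p$ as $P_i$. It depends rationally on $x$ and passes through the
fixed point $y_i$, so $B(P_i(x))$ is rational in $x$. The inclusion
$A(x)\subset\bigcap B(P_i(x))$ is an equality at $x_0$, hence also nearby. Therefore, $A$
coincides near $x_0$ with a rational family $\Lambda$.

For every $P$ close to $P_1$, the inclusion $\Lambda(x)\subset B(P)$ holds on an open
part of $P$, hence wherever $\Lambda$ is regular on $P$. Such planes are Zariski dense,
so $\Lambda$ is a $(p,r)$-family.
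\end{proof}

Every $(p,r)$-family lies in a maximal one. This proves the first assertion of
Theorem \ref{t:main}.

\section{The degree bound}

\subsection{Duality}
Let $\Lambda$ be a $(p,r)$-family. For generic $P$ and generic $x$, put
$$
\hat\Lambda(P)=\sum_{x\in P}\Lambda(x),\qquad
\Lambda'(x)=\bigcap_{P\ni x}\hat\Lambda(P),
$$
where the sum and the intersection are over generic points and planes. The map
$\hat\Lambda$ generalizes the dual planarization of \cite{T}. A construction similar to
$\Lambda'$ is used for maps of balls in \cite{Fo}.

Both maps are rational. If $\alpha_i$ is a polynomial frame of $\Lambda$ at a generic
point, then $\hat\Lambda(P_{a,b})$ is spanned by the coefficients of the polynomials
$u\mapsto\alpha_i(u,au+b)$. Hence $\hat\Lambda(P_{a,b})=\ker G(a,b)$ for a rational matrix
$G$, and
\begin{equation}
\label{e:bidual}
\Lambda'(u,v)=\{\xi\in V\mid G(a,v-au)\xi=0\text{ identically in }a\}.
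\end{equation}

\begin{lem}
\label{l:max}
A $(p,r)$-family $\Lambda$ is maximal if and only if $\dim\hat\Lambda=r+1$ and
$\Lambda'=\Lambda$.
\end{lem}

\begin{proof}
The family $\Lambda'$ is a $(p,r)$-family containing $\Lambda$. If
$\dim\hat\Lambda\le r$, then we can enlarge $\Lambda$ by adding a fixed generic vector.
So both conditions are necessary. If they hold, and $\Lambda_1\supset\Lambda$ is a
$(p,r)$-family, then $\hat\Lambda_1=\hat\Lambda$, whence
$\Lambda_1\subset\Lambda'=\Lambda$.
\end{proof}

\subsection{A restriction inequality}
The {\em shadow} $\d\Gc$ of a collection $\Gc$ of $p$-element sets consists of all
$(p-1)$-element subsets of its members. We use the Kruskal--Katona theorem
\cite{Kr,Kat} in its two standard forms: {\em the least possible size of $\d\Gc$, given
$|\Gc|=s$, is $\d_p(s)$}, and
\begin{equation}
\label{e:KK}
d\le D_p(s)\quad\Longleftrightarrow\quad\d_{p+1}(d)\le s.
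\end{equation}
In particular, $\d_p$ and $D_p$ are nondecreasing. The expansion \eqref{e:cascade} of
$e+\d_p(e)$ is obtained from that of $e$ by adding $1$ to every $c_i$. Pascal's rule then
gives $D_p(e+\d_p(e))=e+D_p(e)$. Therefore,
\begin{equation}
\label{e:step}
e+\d_p(e)\le s\quad\Longrightarrow\quad e+D_p(e)\le D_p(s).
\end{equation}

Consider the Grassmannian of $p$-planes through the origin of $\R^m$, with coordinates
$a=(a_1,\dots,a_p)$. For a nonzero $y\in\R^m$, let $Z_y$ be the subvariety of planes
containing $y$. If $q=1$, the next lemma is a form of Green's theorem, cf.
\cite{Gr,GLV,GN}. Our proof, valid for all $q$, uses greedy bases of symmetric
matroids, an idea of Kalai \cite{Kal}.

\begin{lem}
\label{l:scalar}
Let $W$ be an $s$-dimensional space of rational functions of $a$. Suppose that, for
generic $y$, the functions from $W$ vanishing on $Z_y$ form a space of dimension $e$.
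Then $e+\d_p(e)\le s$.
\end{lem}

\begin{proof}
Take $N>ps$ and generic vectors $y_1,\dots,y_N\in\R^m$. For a $p$-element subset $I$ of
$\{1,\dots,N\}$, let $\omega_I\in W^*$ be evaluation at the span of the $y_i$, $i\in I$.
By genericity, the rank of any collection of the $\omega_I$ is unchanged by permutations
of $\{1,\dots,N\}$. Since $N>ps$, the $\omega_I$ span $W^*$, and those with $1\in I$ span
a subspace $E$ of dimension $s-e$.

Order sets by the weight $w(I)=\sum_{i\in I}2^i$. Let $\Gc$ consist of all $J$ such that
$\omega_J$ is not in the span of $E$ and of the $\omega_I$ with $w(I)<w(J)$. The
$\omega_J$, $J\in\Gc$, give a basis of $W^*/E$. Thus $|\Gc|=e$, and no member of $\Gc$
contains $1$.

Let $T\in\d\Gc$, say $J=T\cup\{j\}\in\Gc$. Suppose that $\omega_{T\cup\{1\}}$ is in the
span of the $\omega_{T'\cup\{1\}}$ with $1\notin T'$ and $w(T')<w(T)$. Apply the
transposition of $1$ and $j$. It takes $T\cup\{1\}$ to $J$. It fixes $T'\cup\{1\}$ if
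$j\in T'$, and otherwise takes it to $T'\cup\{j\}$, whose weight is less than $w(J)$. This
contradicts $J\in\Gc$. Hence the vectors $\omega_{T\cup\{1\}}\in E$, $T\in\d\Gc$, are
independent, and $\d_p(e)\le|\d\Gc|\le s-e$.
\end{proof}

\begin{lem}
\label{l:vector}
Lemma \ref{l:scalar} holds also for functions with values in $\R^\rho$. If, moreover, $W$
contains all constant vectors, then $e+\d_p(e)\le s-\rho+1$.
\end{lem}

\begin{proof}
Put $\beta(0)=0$ and $\beta(e)=e+\d_p(e)-1$ for $e\ge1$. This function is nondecreasing.
It is also subadditive. Indeed, for $e_1,e_2\ge1$, place two extremal collections on
ground sets whose intersection is a $(p-1)$-element set belonging to both shadows. Their
union shows that $\d_p(e_1+e_2)\le\d_p(e_1)+\d_p(e_2)-1$.

Let $W_{(i)}$ consist of the $i$-th components of those elements of $W$ whose first $i-1$
components vanish identically. Let $e_i$ be the dimension of its subspace vanishing on a
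generic $Z_y$. Then $s=\sum\dim W_{(i)}$ and $e\le\sum e_i$. By Lemma \ref{l:scalar},
$\beta(e_i)\le\dim W_{(i)}-1$ whenever $W_{(i)}\ne0$. Hence $\beta(e)\le s-\rho'$, where
$\rho'$ is the number of nonzero spaces $W_{(i)}$. We have $\rho'\ge1$ if $W\ne0$, and
$\rho'=\rho$ if $W$ contains the constants. This proves both assertions for $e\ge1$, and
they are obvious for $e=0$.
\end{proof}

\subsection{Orders of vanishing}
We now estimate all orders of vanishing along $Z_y$. The differentiation argument below
is of the kind used in the Grauert--M\"ulich theorem, see \cite{OSS}.

\begin{prop}
\label{p:orders}
Let $W$ be an $s$-dimensional space of $\R^\rho$-valued rational functions of $a$
containing all constants. For generic $y$, let $s_j$ be the dimension of the subspace of
functions vanishing along $Z_y$ to order at least $j$. Then
$$
s_1+s_2+\dots\le D_p(s-\rho+1).
$$
\end{prop}

\begin{proof}
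Write $a=(a',a_p)$. If $y=(-\lambda_1,\dots,-\lambda_{p-1},1;v_0)$, then $Z_y$ is given by
$$
a_p=\ell(a'),\qquad \ell(a')=v_0+\lambda_1a_1+\dots+\lambda_{p-1}a_{p-1}.
$$
Put $f^\ell(a)=f(a',a_p+\ell(a'))$. Let $W_j(\ell)$ consist of all $f\in W$ such that
$f^\ell$ vanishes to order at least $j$ along $a_p=0$. After clearing a common
denominator, we see that $W_j(\ell)$ is the kernel of a matrix depending polynomially on
$\ell$. The substitutions $f\mapsto f^\ell$ come from linear coordinate changes in
$\R^m$, so we may assume that $\ell=0$ is generic. Then the denominator does not vanish
identically on $a_p=0$, and $\dim W_j(\ell)=s_j$ for all small $\ell$.

Expand $f=\sum f^{(j)}$, where $f^{(j)}$ is a homogeneous polynomial of degree $j$ in
$a_p$ with coefficients rational in $a'$. Set
$$
\gr_jW=\{f^{(j)}\mid f\in W_j(0)\},\qquad \gr W=\bigoplus_j\gr_jW.
$$
Thus $\dim\gr_jW=s_j-s_{j+1}$.

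We claim that $\gr W$ is invariant under all substitutions $g\mapsto g^\ell$. Let $j\ge1$
and $f\in W_j(0)$. As the dimensions are constant, $f=f_0$ for a smooth family
$f_\eps\in W_j(\eps\ell)$. Differentiate $(f_\eps)^{\eps\ell}$ at $\eps=0$. We find that
$\dot f+\nabla_\ell f$ vanishes to order at least $j$, where $\dot f\in W$ and
$\nabla_\ell=\ell(a')\cdot\d/\d a_p$. Hence $\dot f\in W_{j-1}(0)$, and
$$
\nabla_\ell f^{(j)}=-\dot f^{(j-1)}\in\gr_{j-1}W.
$$
So $\nabla_\ell$ preserves $\gr W$. The claim follows, because
$g^\ell=\exp(\nabla_\ell)g$ when $g$ is a polynomial in $a_p$.

Fix $j\ge1$, and assign to each $g\in\gr W$ the vector of all its partial derivatives of
order $j$ in $a_p$. The kernel of this map is $\bigoplus_{i<j}\gr_iW$. Its image is
therefore an $s_j$-dimensional space of vector functions, in which those vanishing on
$a_p=0$ form a subspace of dimension $s_{j+1}$. By the claim, the image is invariant under
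all our substitutions. Hence the subspace vanishing on $a_p=\ell(a')$ has dimension
$s_{j+1}$ for every $\ell$. Lemma \ref{l:vector}, applied to $W$ and to these images,
gives
$$
s_1+\d_p(s_1)\le s-\rho+1,\qquad s_{j+1}+\d_p(s_{j+1})\le s_j\quad(j\ge1).
$$
By \eqref{e:step},
$$
D_p(s-\rho+1)\ge s_1+D_p(s_1)\ge s_1+s_2+D_p(s_2)\ge\cdots,
$$
as required.
\end{proof}

The last step extends the count of degrees of Taylor coefficients made in
\cite[Proposition 2.1]{T}; see also \cite{Me}.

\begin{proof}[End of the proof of Theorem \ref{t:main}]
Let $\Lambda$ be a maximal $(p,r)$-family of $k$-planes. By Lemma \ref{l:max},
$\hat\Lambda$ has codimension $\rho=n-r$ in $V$. We can thus take for $G$ a rational
$\rho\times(n+1)$ matrix, $\rho$ of whose columns form the identity matrix. Place the
origin at a generic point, and let
$$
W=\{a\mapsto G(a,0)\xi\mid\xi\in V\}.
$$
This space contains the constants. By \eqref{e:bidual} and Lemma \ref{l:max}, it is
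isomorphic to $V/\Lambda(0)$, so its dimension is $s=n-k$. Note that $s-\rho+1=r+1-k$.

Let $L$ be a generic line through the origin. Its complexification misses the common
zeros of the Pl\"ucker coordinates of $\Lambda$, which have codimension at least two.
Hence $\deg\Lambda|_L=\deg\Lambda$. As in the proof of Proposition \ref{p:orders}, make
$L$ the $u_p$-axis, and let $x(\tau)$ be its point with $u_p=\tau$. The planes through
$x(\tau)$ are those with $b=-\tau a_p$. The matrix $G$ is regular at a generic point of
$\{a_p=b=0\}$, so we can expand
$$
G(a,-\tau a_p)=\sum_{j\ge0}G_j(\tau),
$$
where $G_j(\tau)$ is homogeneous of degree $j$ in $a_p$. It is a polynomial of degree at
most $j$ in $\tau$, and it annihilates $\Lambda(x(\tau))$.

For each $j$, choose $s_j-s_{j+1}$ real linear functionals on the space of vector
functions homogeneous of degree $j$ in $a_p$, whose restrictions form a basis of
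$(\gr_jW)^*$. Compose them with the map $\xi\mapsto G_j(\tau)\xi$. Altogether, we get
$n-k$ covectors on $V$ that annihilate $\Lambda(x(\tau))$ and depend polynomially on
$\tau$. They are independent at $\tau=0$: if $f\in W$ is nonzero, then one of the chosen
functionals is nonzero on its lowest homogeneous part. Their exterior product therefore
gives the Pl\"ucker coordinates of $\Lambda|_L$, up to signs and a common factor. It
follows that
$$
\deg\Lambda\le\sum_j j(s_j-s_{j+1})=s_1+s_2+\dots\le D_p(r+1-k)
$$
by Proposition \ref{p:orders}.
\end{proof}

\section{Extremal families}

In our examples, points of the source are linear polynomials, and the map takes each of
them to one of its multiples.

Let $\mu_1=1<\mu_2<\cdots$ be the monomials in $z_1,\dots,z_{p+1}$, arranged in the degree
reverse lexicographic order with $z_1>\dots>z_{p+1}$. Thus monomials $z^\alpha$ are
compared first by $\alpha_1+\dots+\alpha_{p+1}$, then by $\alpha_1+\dots+\alpha_p$, and so
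on. This order is compatible with multiplication. Fix $d\ge1$. Let $E$ be the span of
$\mu_1,\dots,\mu_d$, let $S$ be the space of polynomials of degree at most one, and let
$V_0$ be the span of all products $xg$ with $x\in S$, $g\in E$.

\begin{lem}
\label{l:monomials}
The space $V_0$ has the following properties.
\begin{enumerate}
\item $d<\dim V_0\le d+\d_{p+1}(d)$.
\item If $x\in S$ involves $z_1$, and $g$ is a polynomial with $xg\in V_0$, then $g\in E$.
\item For $\zeta\in\R^{p+1}$, the products $xg$ with $x\in S$, $x(\zeta)=0$, $g\in E$ span
$\{f\in V_0\mid f(\zeta)=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $V_0\supset E$ is spanned by monomials, of which the largest is
$z_1\mu_d\notin E$. This gives the lower bound in (1). Comparing leading monomials
gives (2).

Assign to $z^\alpha$ the set $\{j+\alpha_1+\dots+\alpha_j\mid 1\le j\le p+1\}$. This is an
order-preserving bijection onto the $(p+1)$-element sets of positive integers, ordered by
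the weight $w$. If $d=\sum_{i=h}^{p+1}\binom{c_i}{i}$ as in \eqref{e:cascade}, then the
$d$-th set is
$$
\{c_h-h+1,\dots,c_h\}\cup\{c_{h+1}+1,\dots,c_{p+1}+1\}.
$$
Multiplication by $z_1$ adds $1$ to all elements. So $z_1\mu_d$ has number
$\sum\binom{c_i+1}{i}=d+\d_{p+1}(d)$, which proves (1).

Modulo the span in (3), we have $z_i\mu_j\equiv\zeta_i\mu_j$ for $j\le d$. All divisors of
$\mu_j$ belong to $E$, so every element of $V_0$ is congruent to a constant. This
proves (3).
\end{proof}

\begin{prop}
\label{p:example}
Let $r=\d_{p+1}(d)-1$. There is a rational map $\RP^{p+1}\dashrightarrow\RP^{r+1}$ of
degree $d$ that is a maximal $(p,r)$-family.
\end{prop}

\begin{proof}
Identify $\RP^{p+1}$ with the projectivization of $S$. Take a generic linear map
$\Theta:V_0\to\R^{d-1}$, and let $V_1$ be its kernel. For $x\in S$, define
$M(x):E\to\R^{d-1}$ by $M(x)g=\Theta(xg)$. For every fixed complex $x\ne0$, multiplication
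by $x$ is injective, so the complexified map $\Theta\mapsto M(x)$ is onto the space of
$(d-1)\times d$ matrices. There, matrices of rank less than $d-1$ have codimension two
(for $d=1$, there are none). Hence, for generic $\Theta$, the set
$\Sigma\subset\CP^{p+1}$ where $M(x)$ has rank less than $d-1$ has codimension at least
two.

Let $\phi(x)\in E$ be the vector of signed maximal minors of $M(x)$, with $\phi=1$ if
$d=1$. It spans $\ker M(x)$ for $x\notin\Sigma$. Put
$$
F(x)=x\,\phi(x)\in V_1.
$$
This is a homogeneous polynomial map of degree $d$ in the coefficients of $x$. It does
not vanish outside $\Sigma$, so its components have no common factor. We check the two
conditions of Lemma \ref{l:max}.

A generic $p$-plane has the form $P_\zeta=\{x\mid x(\zeta)=0\}$. Its image lies in the
hyperplane $V_\zeta=\{f\in V_1\mid f(\zeta)=0\}$ of $V_1$. Suppose that
$\theta\in V_0^*$ vanishes on $F(P_\zeta)$. For complex $x\in P_\zeta\setminus\Sigma$, the
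functional $g\mapsto\theta(xg)$ vanishes on $\ker M(x)$, so it equals $\gamma(x)M(x)$ for
a unique covector $\gamma(x)$. The function $\gamma$ is homogeneous of degree zero and
regular outside $\Sigma$. For generic $\zeta$, the set $\Sigma\cap P_\zeta$ has
codimension at least two in $P_\zeta$ (it is empty if $p=1$). Hence $\gamma$ is constant.
By Lemma \ref{l:monomials}(3), the functional $\theta-\gamma\Theta$ vanishes on $V_\zeta$,
and so does $\theta$. Thus $F(P_\zeta)$ spans $V_\zeta$.

Now let $x$ be generic, and let $f$ belong to $V_\zeta$ for generic $\zeta$ with
$x(\zeta)=0$. Then $f=xg$ for a polynomial $g$. By Lemma \ref{l:monomials}(2), we have
$g\in E$, hence $g\in\ker M(x)$ and $f\in\R F(x)$.

By Lemma \ref{l:max}, $F$ is a maximal $(p,r_0)$-family, where
$$
r_0+1=\dim V_1-1=\dim V_0-d\le\d_{p+1}(d).
$$
Theorem \ref{t:main} gives $d\le D_p(r_0+1)$, which by \eqref{e:KK} is the opposite
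inequality. Hence $r_0=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
(1) Take $F$ and $V_1$ as above, so that $\dim V_1=r+2-k$. Choose a linear surjection
$\pi:\R^{m+1}\to S$ and an embedding of $V_1\oplus\R^k$ into $V$. The family
$\Lambda(x)=\R F(\pi x)\oplus\R^k$ has degree $d$. A generic $p$-plane $P$ through $x$
projects to a generic $p$-plane $P_\zeta$ through $\pi x$. Hence
$\hat\Lambda(P)=V_\zeta\oplus\R^k$ has dimension $r+1$, and $\Lambda'=\Lambda$. By Lemma
\ref{l:max}, $\Lambda$ is maximal.

(2) Put $d=D_p(r+1-k)$. This is an upper bound by Theorem \ref{t:main} and the
monotonicity of $D_p$. If $d=0$, it is attained by a constant $r$-plane. Otherwise,
$k'=r+1-\d_{p+1}(d)$ is at least $k$ by \eqref{e:KK}, and we apply (1) to $k'$ and $d$.

(3) Let $\alpha_0,\dots,\alpha_k$ be a rational frame of a maximal family $\Lambda$, and
consider the section $\sum_j e^{ju_1}\alpha_j$. Suppose that it lies in a $(p,r)$-family
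$\Lambda_1$ over an open set. The functions $e^{ju_1}$ are linearly independent over the
field of rational functions. Hence every rational covector annihilating $\Lambda_1$
annihilates all $\alpha_j$. So $\Lambda\subset\Lambda_1$, and $\Lambda=\Lambda_1$ by
maximality.
\end{proof}

\section{Applications}

We first describe the families of the two lowest degrees. The empty set counts as a
$(-1)$-plane.

\begin{lem}
\label{l:linear}
A maximal $(p,r)$-family of degree $0$ is a constant $r$-plane. A maximal $(p,r)$-family
of degree $1$ consists of $(r-p)$-planes through a fixed $(r-p-1)$-plane $C$, and its
projection from $C$ is a linear map.
\end{lem}

\begin{proof}
The first assertion is clear. The image of a family $\Lambda$ of $k$-planes of degree $1$
is a linear subspace lying in the Grassmannian. By the classical description of such
subspaces (see \cite[Lecture 6]{H}), either all $\Lambda(x)$ lie in one $(k+1)$-plane, or
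they all contain one $(k-1)$-plane $C$. Since $\Lambda$ is nonconstant, we have $k<r$, so
the first case contradicts maximality. In the second case, $\Lambda(x)/C=\R\,Tx$ for a
linear map $T:\R^{m+1}\to V/C$. If $T$ had rank at most $p+1$, then $\hat\Lambda$ and
$\Lambda'=\Lambda$ would be constant. Hence $\hat\Lambda(P)$ is a $(k+p)$-plane, and
$k+p=r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lines}]
Apply Theorem \ref{t:main} with $p=1$ and $r=n-1$; the bound is $\binom{n-k}2$. If $k=0$,
we get case (4), and if $1\le k\le n-3$, we get case (3). If $k\ge n-2$, then the degree
is at most one. By Lemma \ref{l:linear}, either $F$ is trivial, or all hyperplanes
$\hat\Lambda(P)$ contain an $(n-3)$-plane, so that $F$ is co-trivial.

Since $\d_2\bigl(\binom n2\bigr)=n$, Proposition \ref{p:example} gives a rational map of
degree $\binom n2$ that is a maximal $(1,n-1)$-family. Maximality excludes cases (1) and
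(3). It also excludes (2), since the joins of $F(x)$ with the common point of the
hyperplanes would form a larger family.
\end{proof}

Next, we find the exact range in which only linear maps occur, as in the theorem of
M\"obius. The threshold is familiar from Faran's theorem on maps of balls \cite{Fa}, and
from \cite{GN} for holomorphic maps.

\begin{thm}
Let $F$ be a continuous $(p,r)$-planarization with $r<2p$. On some nonempty open set,
either the image of $F$ lies in an $r$-plane, or $r\ge p$ and the projection of $F$ from
some $(r-p-1)$-plane is a linear map. For $r=2p$, this is false.
\end{thm}

\begin{proof}
We have $\d_{p+1}(2)=2p+1$. If $r<2p$, then $D_p(r+1)\le1$ by \eqref{e:KK}, and Lemma
\ref{l:linear} applies to the family given by Theorem \ref{t:main}. (If the image of $F$
lies in $C$, the first alternative holds; otherwise, pass to the open set where
$F(x)\notin C$.) For $r=2p$, the quadratic map from Proposition \ref{p:example} is a
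counterexample, since either alternative would place it in a larger $(p,r)$-family.
\end{proof}

Finally, the rational case of Theorem \ref{t:main} spreads to the whole domain.

\begin{prop}
Let $F:U\to\RP^n$ be continuous, and let $F(U\cap P)$ lie in an $r$-plane for every
$p$-plane $P$. Suppose that, on a nonempty open set $U'$, the map $F$ coincides with a
maximal $(p,r)$-family $\Lambda$ with $k=0$. Then $F=\Lambda$ at all points of $U$ where
$\Lambda$ is regular.
\end{prop}

\begin{proof}
Let $x\in U$ be generic. The planes through $x$ that meet $U'$ are Zariski dense among
all planes through $x$. For a generic such plane $P$, the set $F(U'\cap P)$ spans the
$r$-plane $\hat\Lambda(P)$, which must therefore contain $F(x)$. Hence
$F(x)=\Lambda'(x)=\Lambda(x)$. The equality extends to the other points by continuity.
\end{proof}

\end{document}
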